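\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bX}{\mathbf X}
\newcommand{\cD}{\mathcal D}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\disc}{\operatorname{Disc}}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Analysis of the Cone Walk\\ in a Random Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cone walk of Broutin, Devillers and Hemsley travels along the edges of a
Delaunay triangulation from a site $z$ towards a query point $q$. They proved
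that, for $n$ uniform sites in a smooth convex domain of area $n$, its cost is
with high probability linear in the distance $\|zq\|$ up to a polylogarithmic
term, for all pairs $(z,q)$ at once. We give a short, self-contained proof of
this theorem. Chance enters through two first-moment estimates, neither of which
mentions the walk, and the rest is plane geometry. The result is also stronger:
the length of the path, its number of edges and the number of vertices accessed
are all $O(\|zq\|+\log^2 n)$, and the domain need not be smooth. With a suitable
priority queue the running time obeys the same bound, which removes a factor
$\log\log n$ as those authors conjectured.
\end{abstract}

\section{Introduction}\label{sec:intro}

To navigate a plane graph is to move from a given vertex towards a given point,
learning the graph only through the adjacency lists met on the way. The task
arises in point location and in geometric routing, and in both settings the
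graph is often a Delaunay triangulation. When the sites are random, one expects
a sensible strategy to pay a constant price per unit of distance. Proving this
is delicate, because the steps depend on one another, because the query may be
chosen after seeing the sites, and because edges near the border of the domain
can be very long. Broutin, Devillers and Hemsley~\cite{BDH} designed the
\emph{cone walk} and overcame all three difficulties for it. The purpose of this
paper is to reach their conclusion by a much shorter route.

\subsection{Definitions}
Fix a compact convex set $\cD$ of area $1$ in the plane and put
$\cD_n=\sqrt n\,\cD$. The set $\bX_n$ of \emph{sites} consists of $n$
independent uniform points of $\cD_n$. Almost surely no three sites are on a
line and no four on a circle, and we assume so throughout. We write $\|xy\|$ for
Euclidean distance and $B(x,t)$ for the closed disc of centre $x$ and radius
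$t$. A closed disc is \emph{empty} if there is no site in its interior; a single
point counts as an empty disc. Two sites are \emph{neighbours} in the Delaunay
triangulation $\DT(\bX_n)$ if and only if they lie on the boundary of an empty
disc. Implied constants depend only on $\cD$ and, for running times, on the
implementation.

\subsection{Previous results}

\paragraph{Walks in random triangulations.}
Devroye, Lemaire and Moreau~\cite{DLM} bounded the expected cost of the straight
walk, and Bose and Devroye~\cite{BD} the largest number of edges crossed by a
line. Devillers and Hemsley~\cite{DH} used percolation to show that the worst
visibility, greedy and compass walks in a window of area $n$ take $O(\sqrt n)$
steps. Their sites form a Poisson process on the whole plane, so there is no
border.

\paragraph{The cone walk.}
The main result of~\cite{BDH} is its Theorem~2 (we follow the numbering of the
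arXiv version). For smooth $\cD$, with probability at least $1-1/n$, it bounds
the length of the path, its number of edges and the number of vertices accessed
by
\begin{equation}\label{eq:old}
C\|zq\|+4\big(1+\sqrt{\|zq\|}\,\big)\log^6 n
\end{equation}
for all $z\in\bX_n$ and $q\in\cD_n$. The proof first treats a fixed query, by
conditioning so that the steps become independent and applying concentration
inequalities. Neighbours are counted with an inequality for dependent variables
and a separate bound on the maximum degree. To pass to all queries, the authors
build an arrangement of rays on whose faces the walk is constant, and bound its
smallest angle, shortest edge and smallest face. We know of no other proof of
the theorem.

\paragraph{Lattice animals.}
Cox, Gandolfi, Griffin and Kesten~\cite{CGGK} bounded the weight of every
connected set of lattice points by counting the heavy points level by level; see
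also Martin~\cite{Martin} and, for paths in the continuum, Gou\'er\'e and
Marchand~\cite{GM}. Pimentel~\cite{Pimentel} and Pimentel and
Rossignol~\cite{PR} combined this method with a division of space into good and
bad boxes. In particular, \cite{PR} bounds sums of powers of the degrees over
connected sets in a Poisson Delaunay triangulation of the whole space.

\subsection{Contributions}
We prove the three theorems of~\cite{BDH} in a stronger form. In each of them
$\cD$ need not be smooth, $C$ is a constant depending on $\cD$, and $n$ is large
enough. The algorithm and its two rules for producing a path are recalled in
Section~\ref{sec:algo}. The first theorem says that each step is local.

\begin{theorem}\label{thm:local}
Let $M(z,q)$ be the largest number of hops between the first site of a step and
a vertex accessed in that step, over all steps of the walk from $z$ to $q$. Then
\[
\p\big(\exists z\in\bX_n,\ q\in\cD_n:\ M(z,q)>C\log n\big)\le n^{-3},
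\]
and $\e[\sup_{z,q}M(z,q)]=O(\log n)$.
\end{theorem}

The second is the main theorem. It implies~\eqref{eq:old}, since
$C\log^2n\le4\log^6n$ for large $n$.

\begin{theorem}\label{thm:main}
For either path rule, let $\Gamma(z,q)$ be the Euclidean length of the path from
$z$ to $q$, its number of edges, or the number of vertices accessed in producing
it. Then
\[
\p\Big(\exists z\in\bX_n,\ q\in\cD_n:\
\Gamma(z,q)>C\big(\|zq\|+\log^2n\big)\Big)\le n^{-3},
\]
and $\e[\sup_{z,q}\Gamma(z,q)]=O(\sqrt n)$. The same holds for the number of
accesses made by the search for the stoppers, counted with multiplicity.
\end{theorem}

The third concerns the running time. In~\cite[Section~3.4]{BDH} it is
conjectured that the factor $\log\log n$ in the bound proved there is
unnecessary.

\begin{theorem}\label{thm:time}
Let $T(z,q)$ be the number of RAM operations used by the cone walk with
\textsc{Simple-Path}, the priority queue being a Fibonacci heap. Then
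\[
\p\Big(\exists z\in\bX_n,\ q\in\cD_n:\
T(z,q)>C\big(\|zq\|+\log^2n\big)\Big)\le n^{-3},
\]
and $\e[\sup_{z,q}T(z,q)]=O(\sqrt n)$. With any priority queue whose operations
take logarithmic time, both bounds hold after multiplication by $\log\log n$.
\end{theorem}

We never study the law of the walk. Its stoppers lie on a curve of length at
most $4\|zq\|$, and we show that \emph{every} curve of length $\ell$ in $\cD_n$
can be covered by squares around which the sites are well spread, with sides
$r_j$ satisfying $\sum r_j^4=O(\ell+\log^2n)$. All the steps that start in a
square of side $r$ cost $O(r^4)$ together. Uniformity in $z$ and $q$ is thus
automatic, and the border is handled as one more curve to cover.

Good boxes and level-by-level counting are borrowed from the work on lattice
animals cited above, and percolation was applied to walks in~\cite{DH}. Counting
edges through planarity follows~\cite{BD,BDH}, and ruling out long edges by the
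empty regions they would create is classical, see~\cite{BEY}. No result of these
papers is assumed.

\begin{remark}
For a fixed query at the centre of a disc, \cite{BDH} also gives explicit
constants and two-sided concentration for the number of steps. These are not
part of its three theorems, and our method does not recover them.
\end{remark}

\subsection{Layout of the paper}
Section~\ref{sec:algo} describes the algorithm and its two geometric properties.
Section~\ref{sec:curves} contains all the probability, in the form of statements
about arbitrary curves. Section~\ref{sec:worst} applies them to the walk.

\section{Algorithm and geometric properties}\label{sec:algo}

Let $\disc(z,q,r)$ be the closed disc of radius $r$ that passes through $z$ and
is centred on the ray from $z$ towards $q$. Let $\cone(z,q,r)$ consist of $z$
and the points $w$ of this disc with $\angle qzw\le\pi/8$, and let
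$\cone(z,q,\infty)$ be the union over all $r$. The algorithm and the path rules
below are those of~\cite{BDH}.

\subsection{The cone walk algorithm}
We assume $q\ne z$, as otherwise there is nothing to do. Put $Z_0=z$ and
$L_i=\|Z_iq\|$. In step $i$, the \emph{key} of a point is the least $r\ge0$ for
which it lies in $\disc(Z_i,q,r)$, and is infinite if there is no such $r$. The
search keeps a priority queue, which initially holds $q$. To \emph{scan} a site
is to read its adjacency list and insert the neighbours not yet met in this
step.

The search scans $Z_i$ and then repeatedly extracts a point of least key, ties
being broken arbitrarily. A point outside $\cone(Z_i,q,\infty)$ is an
\emph{intermediate vertex}, and is scanned. The first point inside is the
\emph{stopper} $Z_{i+1}$, and it ends the step. Its key is denoted by $R_i$.
Since $q$ has key $L_i/2$, we have
\[
0<R_i\le L_i/2\qquad\text{and}\qquad \|Z_iZ_{i+1}\|\le2R_i .
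\]
The walk ends when $Z_\kappa=q$. One pass over the sites scanned in the last
step then selects the site to be returned, a neighbour of $q$ in
$\DT(\bX_n\cup\{q\})$.

\subsection{Path generation}
Each step contributes a path from $Z_i$ to a site $w\in\disc(Z_i,q,R_i)$, namely
the stopper or, in the last step, the returned site.

\paragraph{\textsc{Simple-Path}.} Every site inserted in the queue remembers the
site whose scan inserted it. These pointers are followed from $w$ back to $Z_i$.

\paragraph{\textsc{Competitive-Path}.} Dijkstra's algorithm is run from $Z_i$ to
$w$ on the sites $x$ with $\|xZ_i\|+\|xw\|\le1.998\,\|Z_iw\|$. It finds a path
because any two sites are joined in the triangulation by a path at most $1.998$
times as long as their distance~\cite{Xia}.

\medskip
A vertex is \emph{accessed} if it or one of its neighbours has its adjacency
list read. Write $B_i=B(Z_i,4R_i)$. All we need to know about the two rules is
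the following.
\begin{itemize}
\item[(P)] The path of step $i$ is simple and has its vertices in $B_i$. The
sites whose lists are read in step $i$ lie in $B_i$ and form a connected set
containing $Z_i$.
\end{itemize}
For Dijkstra's algorithm this holds because $\|Z_iw\|\le2R_i$. For the search
and for \textsc{Simple-Path} it holds because scanned sites have key at most
$R_i$, by Lemma~\ref{lem:find} below.

\subsection{Complexity}
Let $s_i$ be the number of sites scanned by the search in step $i$, and let
$d_i$ be the sum of their degrees. The search makes $d_i$ accesses, at most
$d_i+1$ insertions and $s_i$ extractions. A Fibonacci heap inserts in constant
and extracts in logarithmic amortised time~\cite{FT}. The step, including
\textsc{Simple-Path}, therefore takes time
\begin{equation}\label{eq:step}
O\big(d_i+s_i\log(d_i+1)\big)=O(d_i+s_i^2),
\end{equation}
where we used $\log(d+1)\le\log s+(d+1)/s$. If all queue operations take
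logarithmic time, the step takes time $O(d_i\log(d_i+1))$.

\subsection{Geometric properties}
The first lemma, due to~\cite{BDH}, shows that the search misses no site. The
second takes the place of the two overlap lemmas of that paper.

\begin{lemma}[Path finding lemma]\label{lem:find}
In step $i$, keys are extracted in non-decreasing order, and the interior of
$\cone(Z_i,q,R_i)$ contains no site.
\end{lemma}
\begin{proof}
Let $y\ne Z_i$ be a site of finite key $r$. If $\disc(Z_i,q,r)$ is empty, then
$Z_i$ is a neighbour of $y$. If not, shrink this disc by homotheties centred at
$y$ until it first becomes empty. Its boundary then carries $y$ and a site
interior to the original disc. In both cases $y$ has a neighbour of smaller key.
So at each extraction the unscanned sites of least key, if that key is finite,
are all in the queue. Both claims follow.
\end{proof}

\begin{lemma}[Progress lemma]\label{lem:progress}
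For every step, $R_i\le2(L_i-L_{i+1})$, and every intermediate vertex $w$
satisfies $L_{i+1}<\|wq\|<L_i$. Hence the search never scans a site twice during
a walk, and $\kappa\le n$.
\end{lemma}
\begin{proof}
A point $w$ with key $r\in(0,L_i/2]$ and $\angle qZ_iw=\theta$ has
$\|Z_iw\|=2r\cos\theta$. By the law of cosines,
\[
L_i^2-\|wq\|^2=4r(L_i-r)\cos^2\theta .
\]
For the stopper, $r=R_i$ and $\cos^2\theta\ge1/2$. Thus
$R_iL_i\le L_i^2-L_{i+1}^2\le2L_i(L_i-L_{i+1})$. An intermediate vertex has
$r\le R_i$ and an angle $\theta<\pi/2$ larger than that of the stopper. As
$r(L_i-r)$ increases on $[0,L_i/2]$, the right-hand side of the display is then
positive and smaller than it is for the stopper.
\end{proof}

\section{Curves in a random Delaunay triangulation}\label{sec:curves}

We now define one event of probability $1-O(n^{-4})$ on which all curves in
$\cD_n$ behave well. If $N$ is a Poisson or binomial variable of mean at most
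$\mu$, then $\e[e^N]\le e^{(e-1)\mu}$, and so
\begin{equation}\label{eq:chernoff}
\p(N\ge3\mu)\le e^{-\mu}.
\end{equation}

\subsection{Good cells}
Let $\delta$ be the diameter of $\cD$ and $\rho$ the radius of a disc contained
in $\cD$. Put $b=2\delta/\rho$ and $m=\lceil12b\rceil$, so that $m\ge48$. The
\emph{scales} are the numbers $m,2m,4m,\dots$ For a scale $r$, an
\emph{$r$-cell} is a square $ru+[0,r)^2$ with $u\in\bbZ^2$. It is
\emph{irregular} if it holds more than $3r^2$ sites, or if it lies inside
$\cD_n$ and holds none.

The \emph{block} $Q^+$ of an $r$-cell $Q$ is the square of $(2m+1)\times(2m+1)$
$r$-cells centred on $Q$. It contains $B(x,mr)$ for every $x\in Q$. We call $Q$
\emph{good} if none of the $r$-cells of its block is irregular.

\begin{lemma}[Good cell lemma]\label{lem:good}
Let $Q$ be a good $r$-cell.
\begin{compactenum}[(i)]
\item The block $Q^+$ holds $O(r^2)$ sites.
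\item An empty disc that lies in $\cD_n$ and meets $Q$ is contained in $Q^+$.
\item If a step of a cone walk starts at $Z_i\in Q$, then $R_i<3br$, and so
$B_i\subset Q^+$.
\end{compactenum}
\end{lemma}
\begin{proof}
Part (i) is immediate. For the other two, note that
\begin{equation}\label{eq:nohole}
Q^+\cap\cD_n\text{ contains no empty disc of radius }2r,
\end{equation}
because the $r$-cell containing the centre of such a disc would lie in its
interior and be irregular.

(ii) Let $x\in Q$ be a point of the disc. If the radius were at least $2r$,
shrinking the disc about $x$ to radius $2r$ would give an empty disc inside
$B(x,4r)\cap\cD_n$, against~\eqref{eq:nohole}. So the radius is smaller, and the
disc lies in $B(x,4r)\subset Q^+$.

(iii) Suppose that $R_i\ge3br$. Let $p$ be the point of the segment $Z_iq$ at
distance $3br$ from $Z_i$; by convexity $p\in\cD_n$. Since $\sin(\pi/8)>1/3$,
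the disc $B(p,br)$ lies in $\cone(Z_i,q,R_i)$, so it is empty by
Lemma~\ref{lem:find}. It also lies in $B(Z_i,4br)\subset Q^+$. The homothety of
centre $p$ and ratio $br/(\delta\sqrt n)\le1$ maps $\cD_n$ into
$B(p,br)\cap\cD_n$. It maps a disc of radius $\rho\sqrt n$ inside $\cD_n$ to a
disc of radius $2r$, which contradicts~\eqref{eq:nohole}.
\end{proof}

\subsection{Covering a curve}

\begin{proposition}\label{pro:cover}
With probability $1-O(n^{-4})$, every curve in $\cD_n$, of any length $\ell$, is
covered by good cells whose sides $r_j$ satisfy
\[
\sum_jr_j^4=O(\ell+\log^2n)\qquad\text{and}\qquad\max_jr_j^2=O(\log n).
\]
\end{proposition}
\begin{proof}
A \emph{chain} at scale $r$ is a sequence of $k\ge1$ distinct irregular
$r$-cells. Its length $\lambda$ is the sum of the distances between consecutive
centres. Consider the sum, over all scales and all chains,
\[
W=\sum\exp\big(kr^2/2-\lambda/r^3\big).
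\]
Suppose for a moment that the sites form a Poisson process of intensity $1$ in
$\cD_n$. The $r$-cells are then irregular independently, each with probability
at most $2e^{-r^2}$ by~\eqref{eq:chernoff}. The first cell of a chain must be
one of the $O(n)$ that meet $\cD_n$. Summing $e^{-\lambda/r^3}$ over the
position of each further cell gives a factor of at most
\[
\sum_{u\in\bbZ^2}e^{-\|u\|/r^2}
\le\Big(\sum_{t\in\bbZ}e^{-|t|/(2r^2)}\Big)^2\le25r^4 .
\]
Since all scales are at least $48$, the mean of $W$ is at most
$O(n)\sum_r\sum_{k\ge1}(50r^4e^{-r^2/2})^k=O(n)$. The Poisson process has exactly
$n$ points with probability $\Theta(n^{-1/2})$, and is then distributed as
$\bX_n$. Hence $\e[W]=O(n^{3/2})$ for $\bX_n$. By Markov's inequality,
$W\le n^6$ with probability $1-O(n^{-4})$, and then every chain satisfies
\begin{equation}\label{eq:chain}
kr^2/2\le\lambda/r^3+6\log n .
\end{equation}

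Assume this from now on. Taking $k=1$ shows that no $r$-cell with
$r^2>12\log n$ is irregular, so all such cells are good. Let $\gamma$ be a curve
of length $\ell$, and let $k_r$ be the number of irregular $r$-cells whose block
meets $\gamma$. The centre of each is within $2mr$ of a point of $\gamma$.
Ordering the cells as these points appear along $\gamma$ gives a chain with
$\lambda\le\ell+4mrk_r$. As $4m/r^2\le r^2/4$, inequality~\eqref{eq:chain}
yields
\begin{equation}\label{eq:kr}
k_rr^2\le4\ell/r^3+24\log n .
\end{equation}

Now cover each point $x\in\gamma$ by the smallest good cell containing it. At
most $O(\ell+1)$ of the cells used have side $m$. If the cell of $x$ has side
$2r$ with $r\ge m$, then the $r$-cell containing $x$ is not good, so $x$ lies in
the block of an irregular $r$-cell. Each block meets $O(1)$ cells of side $2r$.
Therefore $O(k_r)$ cells of side $2r$ are used, and none if $r^2>12\log n$. This
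gives the bound on $\max_j r_j^2$, and by~\eqref{eq:kr},
\[
\sum_jr_j^4=O(\ell+1)+\sum_{\substack{\text{scales }r\\ r^2\le12\log n}}
O\big(\ell/r+r^2\log n\big)=O(\ell+\log^2n).\qedhere
\]
\end{proof}

\subsection{Long edges near the border}
Cells do not control empty discs that lie mostly outside $\cD_n$. Such discs
produce long edges, but the ends of these edges must be very close to the
border. We use the elementary fact that the points of a convex set within
distance $w$ of its boundary have area at most $w$ times its perimeter. We also
use that a convex subset of a disc of radius $t$ has perimeter at most $2\pi t$.

\begin{lemma}[Long edge lemma]\label{lem:long}
With probability $1-O(n^{-4})$, for every site $z$, only $O(\log^2n)$ sites $y$
have a neighbour $v$ with $\|zv\|\le\|zy\|/2$.
\end{lemma}
\begin{proof}
Let $h(y)$ be the distance from $y$ to $\partial\cD_n$, and put
\[
f(v,y)=\|vy\|\cdot\min\{h(y),\|vy\|/2\}.
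\]
Given two sites $v$ and $y$, let $y^+$ and $y^-$ be the points of the circle
with diameter $vy$ at distance $\min\{h(y),\|vy\|/2\}$ from $y$. The right
triangles $vyy^+$ and $vyy^-$ lie in $\cD_n$ by convexity, and each has area at
least $f(v,y)/4$. A disc with $v$ and $y$ on its boundary contains one of the
two half-discs with diameter $vy$, hence one of the triangles. So, given their
positions, $v$ and $y$ are neighbours with probability at most
\[
2\big(1-f(v,y)/(4n)\big)^{n-2}\le2e^{-f(v,y)/8}\qquad(n\ge4).
\]
By a union bound over ordered pairs, with probability at least $1-2n^{-4}$ all
neighbours $v,y$ satisfy $f(v,y)\le48\log n$.

If moreover $\|zv\|\le\|zy\|/2$, then $\|zy\|\le2\|vy\|$ and so
$f(z,y)\le4f(v,y)$. The sites to be counted therefore lie in
\[
H_z=\{y\in\cD_n:\ f(z,y)\le192\log n\}.
\]
Outside a disc of area $O(\log n)$ around $z$, the points of $H_z$ satisfy
$h(y)\|zy\|\le192\log n$. Those with $t<\|zy\|\le2t$ are within $192(\log n)/t$
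of the boundary of the convex set $\cD_n\cap B(z,2t)$, so they have area
$O(\log n)$. Summing over $t=1,2,4,\ldots\le\delta\sqrt n$ shows that $H_z$ has
area at most $c\log^2n$ for a constant $c>0$. Given $z$, the number of other
sites in $H_z$ is binomial with mean at most $c\log^2n$. We conclude
by~\eqref{eq:chernoff} and a union bound over the $n$ sites $z$.
\end{proof}

\subsection{The neighbours of a curve}
Let $E_n$ be the event that the conclusions of Proposition~\ref{pro:cover} and
Lemma~\ref{lem:long} both hold. For large $n$ we have $\p(E_n)\ge1-n^{-3}$.

\begin{proposition}\label{pro:degree}
On $E_n$, for every curve $\gamma$ in $\cD_n$, of any length $\ell$, the sites
on $\gamma$ and their neighbours number $O(\ell+\log^2n)$. The sum of the
degrees of the sites on $\gamma$ obeys the same bound. In particular, the
maximum degree is $O(\log^2n)$.
\end{proposition}
\begin{proof}
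Let $V$ be the set of sites on $\gamma$, which we may assume non-empty, and let
$N$ consist of $V$ and all its neighbours. Fix $z\in V$ and put
$K=\cD_n\cap B(z,2\ell+1)$. Since $V\subset B(z,\ell)$, Lemma~\ref{lem:long}
gives $|N\setminus K|=O(\log^2n)$.

Now let $y\in N\cap K$. Some empty disc contains $y$ and meets $\gamma$. If this
disc is not contained in $K$, shrink it about $y$ until it first is; it then
touches $\partial K$. Either way, $y$ lies in an empty disc that is contained in
$\cD_n$ and meets $\gamma$ or $\partial K$. These two curves have length
$O(\ell+1)$. Cover both by good cells as in Proposition~\ref{pro:cover}. By
Lemma~\ref{lem:good}(ii), $y$ lies in the block of one of these cells. By
Lemma~\ref{lem:good}(i), it follows that
\[
|N\cap K|=O\Big(\sum_jr_j^2\Big)=O(\ell+\log^2n).
\]
Finally, every edge with an end in $V$ belongs to the planar graph induced by
$N$, which has at most $3|N|$ edges. So the degrees in $V$ sum to at most
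$6|N|$.
\end{proof}

\section{Bounding the cost of the worst query}\label{sec:worst}

We work on $E_n$, where the argument is deterministic. Take any $z\in\bX_n$ and
$q\in\cD_n$, write $L=\|zq\|$, and let $k_i$ be the number of sites in $B_i$.
One estimate serves for all three theorems.

\begin{proposition}\label{pro:cost}
On $E_n$, every cone walk satisfies
\[
\sum_{i<\kappa}\big(k_i+R_ik_i+s_i^2\big)=O(L+\log^2n)
\qquad\text{and}\qquad\max_{i<\kappa}k_i=O(\log n).
\]
\end{proposition}
\begin{proof}
The polygonal line $Z_0Z_1\cdots Z_\kappa$ lies in $\cD_n$, and by
Lemma~\ref{lem:progress} its length is at most $2\sum R_i\le4L$. Cover it as in
Proposition~\ref{pro:cover}, and assign each step $i$ to a cell of the cover
containing $Z_i$.

Consider the steps assigned to one cell $Q$, of side $r$. By
Lemma~\ref{lem:good}, their discs $B_i$ lie in $Q^+$, which holds $O(r^2)$
sites. Hence $k_i=O(r^2)$, which proves the second claim. Since no site is
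scanned twice, these steps have $\sum s_i=O(r^2)$; in particular there are
$O(r^2)$ of them. If $i'$ and $i''$ are the first and the last, then by
Lemmas~\ref{lem:progress} and~\ref{lem:good}(iii) their radii sum to at most
\[
2(L_{i'}-L_{i''})+R_{i''}\le2\|Z_{i'}Z_{i''}\|+3br=O(r).
\]
So these steps contribute $O(r^4)$ to $\sum k_i$, $O(r^3)$ to $\sum R_ik_i$ and
$O(r^4)$ to $\sum s_i^2$. Summing over the cover gives the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (P), the path of step $i$ has fewer than $k_i$ edges, each of length at most
$8R_i$. Proposition~\ref{pro:cost} therefore bounds both the number of edges and
the length of the whole path by $O(L+\log^2n)$.

To count the accessed vertices, follow the line $Z_0Z_1\cdots Z_\kappa$ and, at
each $Z_i$ with $i<\kappa$, make a straight round trip to every site of $B_i$.
This is a curve in $\cD_n$ of length at most
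$4L+8\sum R_ik_i=O(L+\log^2n)$. By (P) it passes through every site whose list
is read. Proposition~\ref{pro:degree} now shows that $O(L+\log^2n)$ vertices are
accessed. As the search scans no site twice, the same proposition bounds its
accesses counted with multiplicity:
\begin{equation}\label{eq:mult}
\sum_{i<\kappa}d_i=O(L+\log^2n).
\end{equation}

These bounds hold on $E_n$ for all $z$ and $q$ at once, which is the first
assertion. For the expectation, note that $L\le\delta\sqrt n$. Whether or not
$E_n$ holds, there are at most $n$ steps, each with at most $n$ edges and $6n$
accesses by the search, so $\Gamma=O(n^{5/2})$. Hence
$\e[\sup\Gamma]=O(\sqrt n)+O(n^{5/2})\cdot n^{-3}=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By (P), a vertex accessed in step $i$ is at most $k_i$ hops from $Z_i$. Thus
$M(z,q)=O(\log n)$ on $E_n$ by Proposition~\ref{pro:cost}, and $M(z,q)\le n$
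always.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
On $E_n$, the step cost~\eqref{eq:step}, the bound~\eqref{eq:mult} and
Proposition~\ref{pro:cost} give
$T(z,q)=O\big(\sum(d_i+s_i^2)\big)=O(L+\log^2n)$. For a queue with logarithmic
operations, $d_i$ is at most $k_i$ times the maximum degree, so
$d_i=O(\log^3n)$. Then $\sum d_i\log(d_i+1)=O\big((L+\log^2n)\log\log n\big)$
by~\eqref{eq:mult}. In both cases $T(z,q)=O(n^2\log n)$ always, and the
expectations follow as before.
\end{proof}

\end{document}
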